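\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\KK{{\mathbb K}}
\def\Of{{\mathcal O}}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title[Categorical quotients of factorial actions]{Categorical quotients of factorial actions:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a factorial group action, every invariant morphism to a variety is given, chart by chart, by fractions of global invariants. From this formula we read off the criterion of Arzhantsev, Celik and Hausen for categorical quotients, with constructible subsets of varieties as targets, and their existence criterion in the category of varieties. The first criterion was stated for arbitrary constructible spaces as targets. We show that it is false in that generality, and that exactly one connectedness condition is missing.
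\end{abstract}

\maketitle

\section{Introduction}

Let an affine algebraic group $G$ act on an irreducible normal variety $X$ over an algebraically closed field $\KK$, and write $R:=\Gamma(X,\Of)^G$. Following Arzhantsev, Celik and Hausen~\cite{ACH}, we call the action \emph{factorial} if each invariant closed subset of pure codimension one is the zero set of an element of $R$. Actions of unipotent or semisimple groups on vector spaces are of this type. An invariant morphism $\pi\colon X\to Y$ is a \emph{categorical quotient} in a given category if every invariant morphism from $X$ to an object of that category factors uniquely through $\pi$. It is \emph{strong} if the same holds for $\pi^{-1}(V)\to V$ whenever $V\subseteq Y$ is open.

Quotients need not exist among varieties, see~\cite{ACHa} and~\cite[4.3]{PoVi}. For this reason Bia\l ynicki-Birula~\cite{BB} introduced the category of \emph{dc-subsets}, whose objects are the constructible subsets of varieties; Celik~\cite{Ce} established a quotient of this kind for the action considered in a question of~\cite{BB}. The paper~\cite{ACH} works with the larger category of \emph{constructible spaces}, which are only locally dc-subsets. Its main theorem is the following one, with ``constructible spaces'' in place of ``dc-subsets''.

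\begin{theorem}\label{thm:main}
Let $G$ act factorially on $X$, and let $A\subseteq R$ be a finitely generated normal subalgebra with field of fractions $\KK(X)^G$. Put $Y':=\Spec A$, let $Y\subseteq Y'$ be the image of $X$ and let $\pi\colon X\to Y$ be the induced map. The following conditions are equivalent.
\begin{enumerate}
\item The map $\pi$ is a categorical quotient in the category of dc-subsets.
\item The map $\pi^*\colon\Gamma(Y,\Of)\to R$ is an isomorphism.
\item The set $Y$ lies in an open subset $Y''\subseteq Y'$ in which its complement has codimension at least two.
\end{enumerate}
Under these conditions, $U\to\pi(U)$ is a categorical quotient in the category of dc-subsets for every invariant open $U\subseteq X$. In particular, $\pi$ is strong.
\end{theorem}

\begin{corollary}\label{cor:fg}
If the action is factorial and $R$ is finitely generated, then the map from $X$ onto its image in $\Spec R$ is a strong categorical quotient in the category of dc-subsets.
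\end{corollary}

The change of category cannot be avoided. \emph{As printed, the implication (ii)$\Rightarrow$(i) of~\cite[Theorem~1.1]{ACH} is false}, already for a linear action of the additive group on $\KK^4$; see Example~\ref{ex:counter}. The next result says precisely what is true in the larger category. We call a $G$-space \emph{$G$-connected} if it has no invariant open and closed subset besides itself and the empty set. For connected $G$, this is ordinary connectedness.

\begin{theorem}\label{thm:spaces}
In the setting of Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item The map $\pi$ is a categorical quotient in the category of constructible spaces.
\item The conditions of Theorem~\ref{thm:main} hold, and $\pi^{-1}(T)$ is $G$-connected for every irreducible closed $T\subseteq Y$.
\end{enumerate}
In this case $\pi$ is strong in the category of constructible spaces.
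\end{theorem}

The second result of~\cite{ACH}, their Theorem~1.3, concerns varieties and needs no change. A finitely generated subalgebra of $R$ is \emph{separating} if it distinguishes the same pairs of points of $X$ as $R$ does.

\begin{theorem}\label{thm:var}
Let $G$ act factorially on $X$. Consider the finitely generated normal subalgebras $A\subseteq R$ with field of fractions $\KK(X)^G$. The following are equivalent.
\begin{enumerate}
\item The action has a categorical quotient in the category of varieties.
\item For some such $A$, the image of $X$ in $\Spec A$ is open.
\item For every such $A$ that is separating, the image of $X$ in $\Spec A$ is open.
\end{enumerate}
If the quotient exists, it is strong.
\end{theorem}

In~\cite{ACH}, which contains the only earlier argument known to us, the universal property is derived from (ii) and (iii) together. One splits off divisorial parts of complements of charts, extends functions from $Y$ to $Y''$, compares localized rings and glues local factorizations; a second gluing gives strongness. Here one formula, Proposition~\ref{prop:formula}, replaces all of this. It defines the factorization directly, using (ii) alone, and gives strongness at the same time. The two implications between (ii) and (iii) become one statement about poles, Lemma~\ref{lem:poles}.

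Several ingredients have earlier sources. Proposition~\ref{prop:formula} combines the clearing of denominators in~\cite[Lemma~3.2]{ACH} with the extension argument in the proof of~\cite[Proposition~3.3]{ACH}; the poles of the coordinates of an affine chart are also studied in~\cite{Ce}. Our contribution is to obtain the whole universal property from the resulting formula. The function $g^m/f$ in Lemma~\ref{lem:poles} is taken from the proof of~\cite[Theorem~1.1]{ACH}. For related descriptions of $R$ when $X$ is affine, see~\cite{Wi} and~\cite[Theorem~4.3]{DuKr}. No result of these papers is assumed.

Section~\ref{sec:constr} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:spaces}, Section~\ref{sec:var} that of Theorem~\ref{thm:var}, and Section~\ref{sec:ex} the counterexample.

\section{Constructible quotients}\label{sec:constr}

We first fix the terminology. Varieties are separated. A subset of a variety carries the induced topology and the sheaf of functions that are locally restrictions of regular functions. A \emph{dc-subset} is a constructible subset of a variety with this structure. A \emph{constructible space} is a space with a sheaf of $\KK$-valued functions that has a finite open cover by dc-subsets; every prevariety is one. Morphisms are the continuous maps that pull back regular functions to regular functions. In particular, being a morphism is local on the source, and a map to a dc-subset is a morphism if and only if it is one as a map to the ambient variety. We write $U_b$ for the set of points of $U$ where a function $b$ does not vanish.

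Throughout, the action on $X$ is factorial. We freely use that a rational function on a normal variety is regular at a point if and only if it has no pole along a prime divisor through that point.

\begin{proposition}\label{prop:formula}
Let $U\subseteq X$ be invariant and open, and let $\varphi\colon U\to Z$ be an invariant morphism to a variety. Let $W\subseteq Z$ be an affine open subset, realized as a closed subset of $\KK^n$. Then there are $b,a_1,\dots,a_n\in R$ with
$$
\varphi^{-1}(W)\ =\ U_b,
\qquad\qquad
\varphi\ =\ \left(\frac{a_1}{b},\dots,\frac{a_n}{b}\right)\quad\text{on } U_b.
$$
\end{proposition}

\begin{proof}
If $\varphi^{-1}(W)$ is empty, take $b=0$. Otherwise the coordinates $h_1,\dots,h_n$ of $\varphi$ on $\varphi^{-1}(W)$ are invariant rational functions on $X$. The union of their polar divisors is invariant, hence is the zero set of some $b\in R$. After replacing $b$ by a power, the functions $a_i:=bh_i$ have no poles and so belong to $R$.

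The $h_i$ are regular on $\varphi^{-1}(W)$, so this set is a dense open subset of $U_b$. By density, the morphism $(h_1,\dots,h_n)\colon U_b\to\KK^n$ has values in $W$, and since $Z$ is separated, it equals $\varphi$ on all of $U_b$. This also gives $U_b\subseteq\varphi^{-1}(W)$.
\end{proof}

Now let $A$, $Y'$ and $Y$ be as in Theorem~\ref{thm:main}, and identify $\KK(Y')$ with $\KK(X)^G$. By Chevalley's theorem, $Y$ is a dense constructible subset of $Y'$. Call a prime divisor $D\subseteq Y'$ \emph{missing} if $D\cap Y$ is not dense in $D$ or, equivalently, if $D\setminus Y$ is dense in $D$. There are only finitely many of these, because $Y$ contains a dense open subset of $Y'$.

\begin{lemma}\label{lem:poles}
A prime divisor $D\subseteq Y'$ is missing if and only if some element of $R$ has a pole along $D$.
\end{lemma}

\begin{proof}
If $h\in R$ has a pole along $D$, then $1/h$ is regular and zero at all points of a dense open subset of $D$. No point of $X$ maps to this subset, as $h$ is regular on $X$.

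Conversely, let $D$ be missing. Take $0\ne f\in A$ vanishing on $D$, with zero set $N\subseteq Y'$. As $D$ is a component of $N$, it is not contained in the closure of $N\cap Y$. So some $g\in A$ vanishes on $N\cap Y$ but not on all of $D$. On $X$, the function $g$ vanishes wherever $f$ does. By the Nullstellensatz, applied on a finite affine cover of $X$, we have $g^m/f\in R$ for large $m$. This function has a pole along $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For ``(i)$\Rightarrow$(ii)'', take $\KK$ as the target.

We prove ``(ii)$\Rightarrow$(i)'' together with the supplement. By (ii), the elements of $R$ are regular functions on $Y$. Let $\varphi\colon U\to Z$ be an invariant morphism to a constructible subset of a variety $Z'$, and apply Proposition~\ref{prop:formula} to the affine charts of $Z'$. The resulting sets $U_b$ cover $U$, and each is a union of fibers of $\pi|_U$ on each of which $\varphi=(a_1/b,\dots,a_n/b)$ is constant. Hence $\varphi=\psi\circ\pi$ for a unique map $\psi\colon\pi(U)\to Z$. The open subsets $\pi(U)_b$ cover $\pi(U)$, and on them $\psi$ is given by the same fractions. Thus $\psi$ is a morphism.

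Finally, (ii) and (iii) both say that \emph{no missing divisor meets $Y$}. Indeed, since $Y$ is dense in $Y'$, the ring $\Gamma(Y,\Of)$ consists of the rational functions that are regular at all points of $Y$. So (ii) says that no element of $R$ has a pole along a prime divisor meeting $Y$, and Lemma~\ref{lem:poles} applies. As for (iii), an open set $Y''\supseteq Y$ has the required property exactly when it meets no missing divisor. Such a set exists exactly when $Y$ meets none of these finitely many divisors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
The ring $R=\Gamma(X,\Of)\cap\KK(X)^G$ is normal. Its field of fractions is $\KK(X)^G$, by Proposition~\ref{prop:formula} with $W=Z=\KK$. So we may take $A=R$, and (ii) follows from $A\subseteq\Gamma(Y,\Of)\subseteq R$.
\end{proof}

We turn to general constructible spaces. Here we need the standard fact that any two distinct points of an irreducible variety lie on an irreducible closed curve~\cite[\S6]{Mu1}.

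\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Assume (i). Then condition (i) of Theorem~\ref{thm:main} holds as well. Suppose that $T\subseteq Y$ is irreducible and closed, and that $\pi^{-1}(T)$ is the disjoint union of nonempty invariant closed sets $E_1$ and $E_2$. Glue two copies of $Y'$ along $Y'\setminus\overline T$ to a prevariety $Z$. Mapping $X\setminus E_2$ by $\pi$ to the first copy and $X\setminus E_1$ by $\pi$ to the second defines an invariant morphism $\varphi\colon X\to Z$. If $\varphi=\psi\circ\pi$, then $\psi(T)$ lies in the union of the two disjoint closed copies of $\overline T$ and meets both. As $T$ is connected, $\psi$ cannot be continuous. This contradiction proves (ii).

Assume (ii). Let $V\subseteq Y$ be open and let $\varphi\colon\pi^{-1}(V)\to Z$ be an invariant morphism. Cover $Z$ by open dc-subsets $Z_i$, and put $U_i:=\varphi^{-1}(Z_i)$ and $V_i:=\pi(U_i)$. By Theorem~\ref{thm:main}, we have $\varphi=\psi_i\circ\pi$ on $U_i$ with morphisms $\psi_i\colon V_i\to Z_i$. Thus $\varphi$ is locally constant on the fibers of $\pi$, and hence constant on them, since they are $G$-connected. So $\varphi=\psi\circ\pi$ for a unique map $\psi\colon V\to Z$, and we have $\psi|_{V_i}=\psi_i$ and $U_i=\pi^{-1}(V_i)$.

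It remains to see that $V_i$ is open in $Y$. If not, some $y\in V_i$ lies in the closure of an irreducible locally closed subset $C\subseteq Y'$ contained in the constructible set $Y\setminus V_i$. Join $y$ to a point of $C$ by an irreducible closed curve in $\overline C$, and let $T$ be the intersection of this curve with $Y$. All but finitely many points of the curve lie in $C$. So $T$ is infinite and irreducible, while $T\cap V_i$ is finite and nonempty. Then
$$
\pi^{-1}(T\cap V_i)\ =\ \pi^{-1}(T)\cap U_i
$$
is a nonempty proper invariant subset of $\pi^{-1}(T)$ that is both closed and open, contrary to (ii).
\end{proof}

\section{Quotients in the category of varieties}\label{sec:var}

We need a supply of separating subalgebras. The noetherian argument below is that of~\cite[Theorem~2.3.15]{DeKe}; it makes the inverse systems of dc-subsets used in~\cite{ACH} unnecessary.

\begin{lemma}\label{lem:sep}
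There is a normal separating subalgebra $A\subseteq R$ with field of fractions $\KK(X)^G$.
\end{lemma}

\begin{proof}
Since $X\times X$ is noetherian, finitely many of the equations $f(x)=f(x')$, where $f\in R$, define the same closed subset as all of them. The subfield $\KK(X)^G$ of $\KK(X)$ is finitely generated over $\KK$, and by Proposition~\ref{prop:formula} its generators are fractions of elements of $R$. Take the algebra generated by the finitely many $f$ and by these numerators and denominators, and let $A$ be its normalization. Then $A$ is finitely generated, and it lies in $R$ because $X$ is normal.
\end{proof}

The remaining step follows~\cite{ACH}. It uses Zariski's Main Theorem: an injective birational morphism from an irreducible variety to a normal one is an open embedding~\cite[III.9]{Mu2}.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Lemma~\ref{lem:sep} gives ``(iii)$\Rightarrow$(ii)''. Theorem~\ref{thm:main}, with $Y''=Y$, gives ``(ii)$\Rightarrow$(i)'' and strongness.

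For ``(i)$\Rightarrow$(iii)'', let $q\colon X\to Q$ be a categorical quotient. It is surjective: if it omitted a point $z$, the universal property would yield a morphism $Q\to Q\setminus\{z\}$, which by uniqueness would be the identity of $Q$. Given $A$ as in (iii), factor the canonical map as $\psi\circ q$ with $\psi\colon Q\to\Spec A$. Two points of $X$ with the same image in $\Spec A$ are not distinguished by $R$, and hence, by Proposition~\ref{prop:formula}, not by $q$. So $\psi$ is injective. It is birational, because $\KK(\Spec A)\subseteq\KK(Q)\subseteq\KK(X)^G=\KK(\Spec A)$. Therefore $\psi(Q)$, the image of $X$, is open.
\end{proof}

\section{An example}\label{sec:ex}

The following action is taken from~\cite[4.3]{PoVi}. In~\cite[Example~4.1]{ACH}, and again in~\cite[Example~2.2]{An}, its map $\pi$ is said to be a quotient in the category of constructible spaces. We show that it is not.

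\begin{example}\label{ex:counter}
Let the additive group $G=\KK$ act on $X=\KK^4$ by
$$
\lambda\cdot(a,b,c,d)\ =\ (a+\lambda c,\ b+\lambda d,\ c,\ d).
$$
The action is factorial, as $G$ has no nontrivial characters. Put $w:=ad-bc$. From $\KK(X)=\KK(c,d,w)(a)$ we get $\KK(X)^G=\KK(c,d,w)$. So we may take $A=\KK[c,d,w]$, and then
$$
Y'\ =\ \KK^3,
\qquad\qquad
Y\ =\ \KK^3\setminus\{c=d=0,\ w\ne0\}.
$$
The complement of $Y$ has codimension two. Hence all conditions of Theorem~\ref{thm:main} hold, and $R=A$. However, the parabola $T:=\{d=0,\ c=w^2\}\subseteq Y$ has the disconnected preimage
$$
\pi^{-1}(T)\ =\ \{d=0,\ c=b^2c^2\}\ =\ \{c=d=0\}\ \sqcup\ \{d=0,\ b^2c=1\}.
$$
By Theorem~\ref{thm:spaces}, $\pi$ is not a categorical quotient in the category of constructible spaces. This contradicts Theorem~1.1 and Corollary~1.2 of~\cite{ACH} as printed.

Concretely, let $Z$ be $\KK^3$ with $T$ doubled, and let $\varphi\colon X\to Z$ send the two pieces of $\pi^{-1}(T)$ to different copies of $T$. Then $\varphi$ does not factor through $\pi$. The gluing step of~\cite{ACH} fails because the preimage under $\varphi$ of one chart of $Z$ has image $(Y\setminus T)\cup\{0\}$, which is not open in $Y$.

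Admitting only separated constructible spaces does not restore the statement. The constructible space $\varphi(X)\subseteq Z$ maps injectively to $\KK^3$, so any two morphisms into it agree on a closed set. Yet $X\to\varphi(X)$ does not factor through $\pi$ either.
\end{example}

\end{document}
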